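\documentclass[11pt,reqno]{amsart}
\usepackage[top=1.2in, bottom=1.2in, left=1.5in, right=1.5in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, enumerate}

\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Pr}[1]{\mathbb{P} \left\{ #1 \rule{0mm}{3mm}\right\}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\def \R {\mathbb{R}}
\def \LL {\mathcal{L}}
\def \e {\varepsilon}
\def \HS {\mathrm{HS}}
\def \one {\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[]{Small ball probabilities for linear images by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $X$ be a random vector whose coordinates are independent and have
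  densities bounded by $K$. Rudelson and Vershynin proved that every
  $d$-dimensional marginal of $X$ has density at most $(CK)^d$.
  We give a one-page proof of this theorem, with $C=\sqrt{e}$, from the
  arithmetic-geometric mean inequality and a change of variables in dimension $d$.
  We also shorten the passage from marginals to general linear images $AX$.
  The exponent in the resulting small ball estimate is the full stable rank of $A$.
\end{abstract}

\maketitle

\section{Introduction}

A {\em small ball estimate} says that a random vector is unlikely to land in
any one ball of a given radius. Such estimates are classical for sums of
independent random variables, and their multidimensional versions have become
a standard tool in random matrix theory; see \cite{Rudelson}.

Throughout this paper, $X = (X_1,\ldots,X_n)$ is a random vector with
independent real coordinates. Rudelson and Vershynin \cite{RV} answered the
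following question:

\begin{quote}
{\em How much of the anti-concentration of the coordinates $X_i$ is inherited
by $AX$, where $A$ is a fixed matrix?}
\end{quote}

Their answer rests on one bound for the densities of marginals.
Our purpose is to give a short proof of this bound that uses only calculus.
We state it first, and then turn to its consequences.

\subsection{Continuous distributions}

The following is the main theorem of \cite{RV}, with an explicit constant.

\begin{theorem}[Densities of projections]  \label{thm: density}
  Suppose that $X_1,\ldots,X_n$ are independent and that each has a density
  bounded by $K$. Let $E \subseteq \R^n$ be a subspace of dimension $d$,
  and let $P$ be the orthogonal projection onto $E$.
  Then $PX$ has a density on $E$ which is at most $(\sqrt{e} \, K)^d$
  almost everywhere.
\end{theorem}

In \cite[Theorem~1.1]{RV}, an unspecified absolute constant stands in place of $\sqrt{e}$.
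The best constant is $\sqrt{2}$. For $d=1$ this follows from theorems of
Rogozin \cite{Rogozin} and Ball \cite{Ball86}; the latter was recently given
an elementary proof by Tang and Tkocz \cite{TT}.
For general $d$ it was proved by Livshyts, Paouris and Pivovarov \cite{LPP},
and again by Madiman, Melbourne and Xu \cite{MMX}.
Ky \cite{Ky} has determined the optimal bound for each pair $(n,d)$.
Our argument does not reach these sharp constants.

\subsection{General distributions}

For a random vector $Z$ in $\R^m$ which need not have a density, one works with
the {\em concentration function}
$$
\LL(Z,t) = \sup_{u \in \R^m} \Pr{ \|Z-u\|_2 \le t }, \quad t \ge 0.
$$
In these terms, Theorem~\ref{thm: density} gives the following form of
\cite[Corollary~1.4]{RV}.

\begin{corollary}[Concentration function of projections]  \label{cor: projections}
  Suppose that $X_1,\ldots,X_n$ are independent and satisfy $\LL(X_i,t) \le p$
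  for some $t,p \ge 0$. Then every orthogonal projection $P$ of rank $d \ge 1$ satisfies
  $$
  \LL(PX, Mt\sqrt{d}) \le (5Mp)^d, \quad M \ge 1.
  $$
\end{corollary}

The deduction is carried out in Section~\ref{s: corollary}.

\subsection{Anisotropic distributions}

For a non-zero matrix $A$, the role of the dimension is played by the {\em stable rank}
$$
r(A) = \frac{\|A\|_\HS^2}{\|A\|^2},
$$
where $\|A\|_\HS$ and $\|A\|$ are the Hilbert-Schmidt and operator norms.
Unlike in \cite{RV}, this number is not rounded down.

\begin{theorem}[Concentration function of linear images]  \label{thm: images}
  Suppose that $X_1,\ldots,X_n$ are independent and satisfy $\LL(X_i,t) \le p$
  for some $t,p \ge 0$. Then every non-zero $m \times n$ matrix $A$ satisfies
  $$
  \LL \big( AX, \, Mt \|A\|_\HS \big) \le (5Mp)^{r(A)}, \quad M \ge 1.
  $$
\end{theorem}

We obtain this in Section~\ref{s: images} by one application of H\"older's inequality.

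\begin{remark}[The exponent]
  For $M=1$, the bound in \cite[Theorem~1.5]{RV} is
  $(C_\e \, p)^{(1-\e) \lfloor r(A) \rfloor}$ for any $\e \in (0,1)$.
  Theorem~\ref{thm: images} implies it with $C_\e = 5$, and shows that the loss
  of $\e$ is unnecessary. The exponent cannot be increased in general:
  if $X$ is uniform on $[0,1]^n$, $p = 2t \le 1$ and $A$ is a coordinate projection,
  then the left side is at least $p^{r(A)}$.
  Estimates that involve finer information on the singular values of $A$
  were proved by Mendelson and Paouris \cite{MP}.
\end{remark}

\subsection{The method}

The proof of Theorem~\ref{thm: density} in \cite{RV} is Fourier-analytic.
When all vectors $Pe_i$ are short, it combines a decay estimate for characteristic
functions with the Brascamp-Lieb inequality \cite{BL}. Long vectors $Pe_i$ are handled by a
tensorization lemma and induction on $d$.
The proofs in \cite{LPP, MMX} reduce the problem to boxes by the rearrangement
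inequality of Rogers and Brascamp-Lieb-Luttinger \cite{BLL}. They then follow Ball's
estimates for sections of the cube \cite{Ball89}, which again rest on the
Brascamp-Lieb inequality.
For the constant $\sqrt{e}$, one can skip the rearrangement and apply that
inequality directly on a fiber of $P$, in the spirit of Ball \cite{Ball89} and
Gluskin \cite{Gluskin}. This is the shortest earlier route that we know,
but it leaves all the work to the Brascamp-Lieb inequality.

\smallskip

We use none of these results. Let $K=1$. We write $X_i = T_i(G_i)$, where $T_i$
is increasing and $G_i$ is Gaussian with density $\gamma_i$. The hypothesis on
$X_i$ becomes the inequality $T_i' \ge \gamma_i$.
Now condition on the component of $G = (G_1,\ldots,G_n)$ in $E^\perp$.
Then $PX$ is a one-to-one function of the remaining component, which lies in $E$.
The Jacobian of this function is at least $\prod_i \gamma_i^{1-\theta_i}$, where
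$\theta_i = 1 - \|Pe_i\|_2^2$. Dividing the density of $G$ by the Jacobian
thus leaves at most $\prod_i \gamma_i^{\theta_i}$.
We take the variance of $G_i$ proportional to $\theta_i$. This makes the last product
a rotation invariant Gaussian function, whose integral over $E^\perp$ is at most $e^{d/2}$.
Short and long vectors $Pe_i$ are treated alike.

\smallskip

The argument adapts two earlier ones. Increasing maps to Gaussian densities,
together with a one-to-one map whose Jacobian is bounded through the
arithmetic-geometric mean inequality, make up Barthe's proof of the
Brascamp-Lieb inequality \cite{Barthe}; see \cite[Section~2]{Ky} for its use on
sections of the cube. Our constant is the one which that inequality gives.
Conditioning on the Gaussian component in $E^\perp$ comes from the proof, by
Rioul and Zamir \cite{Rioul, RZ}, of the Zamir-Feder inequality \cite{ZF} for
the Shannon entropy of $PX$.
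What we add is the observation that, with unequal variances, this conditioning
bounds the density of $PX$ pointwise. The theorem is then reached directly,
with no general integral inequality to be proved and specialized.

The complete proof occupies Sections~\ref{s: maps} and \ref{s: proof},
which do not depend on the rest of the paper.

\section{Deduction of Corollary~\ref{cor: projections} from Theorem~\ref{thm: density}}  \label{s: corollary}

We pass to general distributions by adding uniform noise, as in \cite[Section~2]{RV},
where this step is credited to Ball and Nazarov.
We record the outcome as a bound on a Laplace transform, since this is the form needed
in Section~\ref{s: images}.

\begin{proposition}[Laplace transform]  \label{prop: laplace}
  Under the assumptions of Corollary~\ref{cor: projections} with $t>0$, we have
  $$
  \E \exp \Big( -\frac{\|PX\|_2^2}{2M^2t^2} \Big) \le (3Mp)^d, \quad M \ge 1.
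  $$
\end{proposition}

\begin{proof}
By scaling, let $t=1$. Take $Y$ uniform on $[-1,1]^n$ and independent of $X$.
The density of $X_i+Y_i$ at a point $u$ equals
$\frac{1}{2} \Pr{|X_i-u| \le 1} \le p/2$.
Since $\E Y = 0$ and $\E \|PY\|_2^2 = d/3$, Jensen's inequality in $Y$ and
Theorem~\ref{thm: density} for $X+Y$ give
\begin{align*}
\E \exp \Big( -\frac{\|PX\|_2^2 + d/3}{2M^2} \Big)
&\le \E \exp \Big( -\frac{\|P(X+Y)\|_2^2}{2M^2} \Big) \\
&\le \Big( \frac{\sqrt{e} \, p}{2} \Big)^d \big( \sqrt{2\pi} \, M \big)^d.
\end{align*}
The claim follows because $M \ge 1$ and $e^{1/6} \sqrt{\pi e/2} < 3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: projections}]
Concentration functions are right continuous, so the case $t=0$ is a limit of the case $t>0$.
For $u \in \R^n$ we have $\|PX-u\|_2 \ge \|P(X-u)\|_2$, and $X-u$ satisfies the same
assumptions as $X$. So it is enough to consider the ball centered at the origin.
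By Markov's inequality and Proposition~\ref{prop: laplace},
$$
\Pr{ \|PX\|_2 \le Mt\sqrt{d} } \le e^{d/2} (3Mp)^d \le (5Mp)^d. \qedhere
$$
\end{proof}

\section{Increasing maps along a subspace}  \label{s: maps}

Let $E$ and $P$ be as in Theorem~\ref{thm: density}, let $e_1,\ldots,e_n$ be the
standard basis of $\R^n$, and put
\begin{equation}  \label{eq: theta}
\theta_i := 1 - \|Pe_i\|_2^2 \in [0,1], \quad \text{so that} \quad
\sum_{i=1}^n (1-\theta_i) = \tr P = d.
\end{equation}
We need one lemma. The determinant inequality in it is well known \cite{ZF, Barthe}.

\begin{lemma}[Injectivity and Jacobian]  \label{lem: jacobian}
  Let $T(x) = (T_1(x_1),\ldots,T_n(x_n))$, where $T_i : \R \to \R$ are $C^1$ functions
  with positive derivatives. For each $h \in E^\perp$, the map
  $$
  F_h : E \to E, \quad F_h(z) := PT(h+z),
  $$
  is one-to-one, and
  $$
  \det F_h'(z) \ge \prod_{i=1}^n T_i'(h_i+z_i)^{1-\theta_i}, \quad z \in E.
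  $$
\end{lemma}

\begin{proof}
If $z, w \in E$ are distinct, then $P(z-w) = z-w$, so
$$
\ip{F_h(z)-F_h(w)}{z-w}
= \sum_{i=1}^n \big( T_i(h_i+z_i) - T_i(h_i+w_i) \big) (z_i-w_i) > 0.
$$
Hence $F_h$ is one-to-one.

The derivative $F_h'(z)$ is the restriction of $PD$ to $E$, where $D$ is the diagonal
matrix with entries $D_i = T_i'(h_i+z_i)$. This is a symmetric operator on $E$, so it
has an orthonormal eigenbasis $v_1,\ldots,v_d \in E$. The arithmetic-geometric mean
inequality, applied to each eigenvalue $\ip{Dv_k}{v_k}$, gives
$$
\det F_h'(z) = \prod_{k=1}^d \sum_{i=1}^n \ip{v_k}{e_i}^2 D_i
\ge \prod_{k=1}^d \prod_{i=1}^n D_i^{\ip{v_k}{e_i}^2}
= \prod_{i=1}^n D_i^{\|Pe_i\|_2^2}. \qedhere
$$
\end{proof}

\section{Proof of Theorem~\ref{thm: density}}  \label{s: proof}

{\bf 1. Reductions.}
By scaling, let $K=1$. By outer regularity of the Lebesgue measure $|\cdot|$ on $E$,
it suffices to show that
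\begin{equation}  \label{eq: goal}
\Pr{PX \in B} \le e^{d/2} \, |B| \quad \text{for every open set } B \subseteq E.
\end{equation}

We may assume that all $\theta_i > 0$. Indeed, if $\theta_i = 0$ then $e_i \in E$, and
$PX$ is the orthogonal sum of $X_i e_i$ and a projection of rank $d-1$ of the other
coordinates. The two parts are independent and the first has density at most $1$,
so this coordinate can be discarded.

We may also assume that the densities $f_i \le 1$ of $X_i$ are positive and continuous.
Adding an independent $N(0,\e^2)$ variable to each $X_i$ achieves this,
and \eqref{eq: goal} survives the limit $\e \to 0$ by Fatou's lemma, since $B$ is open.

\medskip

{\bf 2. Coupling.}
Let $G_1,\ldots,G_n$ be independent Gaussian variables with densities
$$
\gamma_i(s) := \theta_i^{-1/2} e^{-\pi s^2/\theta_i}.
$$
Define $T_i$ by $\int_{-\infty}^{T_i(s)} f_i = \int_{-\infty}^s \gamma_i$.
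Then $T(G)$ has the same distribution as $X$. Each $T_i$ is $C^1$ and satisfies
$f_i(T_i(s)) \, T_i'(s) = \gamma_i(s)$. Since $f_i \le 1$, it follows that
\begin{equation}  \label{eq: slope}
T_i' \ge \gamma_i.
\end{equation}

\medskip

{\bf 3. Change of variables.}
Write $x \in \R^n$ as $x = h+z$ with $h \in E^\perp$ and $z \in E$, and factor the density of $G$ as
$$
\gamma(x) = \prod_{i=1}^n \gamma_i(x_i)^{\theta_i} \cdot \prod_{i=1}^n \gamma_i(x_i)^{1-\theta_i}.
$$
By \eqref{eq: slope} and Lemma~\ref{lem: jacobian}, the second product is at most $\det F_h'(z)$.
The first product equals
\begin{equation}  \label{eq: first product}
e^{-\pi \|x\|_2^2} \prod_{i=1}^n \theta_i^{-\theta_i/2} \le e^{-\pi \|h\|_2^2} \, e^{d/2},
\end{equation}
where we used $\theta \log(1/\theta) \le 1-\theta$ and \eqref{eq: theta}. Therefore
\begin{align*}
\Pr{PX \in B}
&= \int_{E^\perp} \int_E \one_B(F_h(z)) \, \gamma(h+z) \; dz \, dh \\
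&\le e^{d/2} \int_{E^\perp} e^{-\pi \|h\|_2^2}
  \Big( \int_E \one_B(F_h(z)) \det F_h'(z) \; dz \Big) \, dh.
\end{align*}
Since $F_h$ is one-to-one, the inner integral equals $|B \cap F_h(E)| \le |B|$.
The integral of $e^{-\pi \|h\|_2^2}$ over $E^\perp$ is $1$.
This proves \eqref{eq: goal}, and with it Theorem~\ref{thm: density}.
\qed

\begin{remark}[Unequal bounds]
  If $f_i \le K_i$, then \eqref{eq: slope} reads $T_i' \ge \gamma_i/K_i$.
  Keeping the product in \eqref{eq: first product}, we find for $d<n$ that the density of $PX$ is at most
  $$
  \prod_{i=1}^n \theta_i^{-\theta_i/2} K_i^{1-\theta_i}
  \le \Big( \frac{n}{n-d} \Big)^{\frac{n-d}{2}} \prod_{i=1}^n K_i^{\|Pe_i\|_2^2},
  $$
  by concavity of $\theta \log(1/\theta)$. (Here $0^0=1$.)
  This recovers the first of the two estimates in \cite[Theorem~1.1]{LPP}.
\end{remark}

\section{Theorem~\ref{thm: images}. From projections to general matrices}  \label{s: images}

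In \cite{RV}, this step is made by a dyadic decomposition of the spectrum and a union bound.
Instead, we write $A^{\mathsf{T}} A$ as an average of nested projections.

\begin{proof}[Proof of Theorem~\ref{thm: images}]
We may assume that $\|A\|=1$, so that $r := r(A) = \|A\|_\HS^2$. As in Section~\ref{s: corollary},
we may assume that $t>0$. Given a center $u \in \R^m$, let $Ax_0$ be the point nearest
to $u$ in the range of $A$. Then $\|AX-u\|_2 \ge \|A(X-x_0)\|_2$, so after translating $X$
we may assume that $u=0$.

Let $1 = \lambda_1 \ge \cdots \ge \lambda_n \ge 0$ be the eigenvalues of $A^{\mathsf{T}} A$,
and put $\lambda_{n+1} = 0$. Fix a corresponding orthonormal eigenbasis, and let $P_k$ be
the orthogonal projection onto the span of its first $k$ vectors.
The weights $w_k := \lambda_k - \lambda_{k+1} \ge 0$ satisfy
$$
\|Ax\|_2^2 = \sum_{k=1}^n w_k \|P_k x\|_2^2, \qquad
\sum_{k=1}^n w_k = 1, \qquad
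\sum_{k=1}^n k w_k = r.
$$
H\"older's inequality with these weights and Proposition~\ref{prop: laplace} yield
$$
\E \exp \Big( -\frac{\|AX\|_2^2}{2M^2t^2} \Big)
\le \prod_{k=1}^n \Big[ \E \exp \Big( -\frac{\|P_k X\|_2^2}{2M^2t^2} \Big) \Big]^{w_k}
\le (3Mp)^r.
$$
By Markov's inequality, we conclude that
$$
\Pr{ \|AX\|_2 \le Mt\sqrt{r} } \le e^{r/2} (3Mp)^r \le (5Mp)^r. \qedhere
$$
\end{proof}

\end{document}
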